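# A short proof of the holomorphic couch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortier Bourque determined the homotopy type of the space of conformal embeddings, in a given homotopy class, of one finite Riemann surface in another. We give a short proof of this theorem. An extremal problem posed on the complement of the image retracts smooth embeddings onto conformal ones. A linear separation argument handles conformal embeddings with wild boundary behaviour.

## 1. Introduction

A *finite Riemann surface* $S$ is obtained from a compact connected bordered Riemann surface $\bar S$ by deleting its boundary $\partial S$ (possibly empty) and finitely many interior points, the *punctures*. Fix a conformal embedding $h:X\to Y$ between two such surfaces, and put $\Gamma=h_*\pi_1X\subset\pi_1Y$.

Cut $X$ along one simple closed curve around each end, leaving a compact *core*. Suppose that $\Gamma=1$ and $Y$ is not the sphere. Then the image of each curve bounds a unique disc in $Y$, and exactly one of these discs contains the image of the core. (If none did, $Y$ would be closed and simply connected. If two did, each would lie inside the other.) We call the corresponding end the *outer end* of $h$.

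Let $\mathcal C$ be the space of conformal embeddings $X\to Y$ that are homotopic to $h$ and, when the outer end is defined, have the same outer end. Give it the compact-open topology.

**Theorem** (Fortier Bourque [FB, Theorems 1.1 and 1.2]). *The space $\mathcal C$ is homotopy equivalent to*
$$
M=\begin{cases}
\text{the unit tangent bundle }T^1Y&\text{if }\Gamma=1,\\
\text{a torus}&\text{if }\Gamma\ne1\text{ and }Y\text{ is a torus},\\
\text{a circle}&\text{if }\Gamma\cong\mathbb Z\text{ and }Y\text{ is not a torus},\\
\text{a point}&\text{if }\Gamma\text{ is non-abelian}.
\end{cases}
$$
*In particular, any two elements of $\mathcal C$ are isotopic through conformal embeddings.*

The condition on the outer end is not written in [FB], but it is necessary. The embeddings $z$ and $1/z$ of $\{1/2<|z|<2\}$ in $\mathbb C$ are homotopic. They are not isotopic, since their derivatives have different winding numbers. No case is lost: the full space of null-homotopic embeddings is the disjoint union of the spaces $\mathcal C$, one for each outer end that occurs.

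### Previous work

The only earlier proof I know is that of [FB]. It starts from Ioffe's theorem on extremal quasiconformal embeddings [I] and studies the local maxima of a "modulus of extension". Using variations of extremal length and a theory of semi-smooth sets, it shows that the possible images of one point form a disc. It then builds a contraction by moving a countable dense set one point at a time. Existence criteria for conformal embeddings are given in [KPT] and [MS]. For topological embeddings, the same list of homotopy types was found by Yagasaki [Y].

### What is new

The proof below uses none of those steps. It shows directly that $\mathcal C$ is homotopy equivalent to the corresponding space $\mathcal E$ of smooth embeddings.

1. If some element of $\mathcal E$ is conformal, there is a continuous map $\mathcal E\to\mathcal C$ fixing all such elements (§3).
2. If $\mathcal C$ contains no *slit map*, then $\mathcal C$ can be deformed into the embeddings that extend across $\partial X$ (§4).
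3. If $\mathcal C$ contains a slit map, it is a point, an arc, a circle or a torus (§5).

Steps 1 and 2 are the new ingredients. The conclusion of Step 3 is contained in [FB, Theorem 1.4], and Step 1 allows a much shorter proof of it. We quote only basic quasiconformal theory (§2) and classical surface topology (§7). No result of [FB] or [I] is used.

The methods have classical sources. Extremal problems with a dilatation bound on a subset go back to Teichmüller (see [FS]), and the variation in §3 is Hamilton's [H]. Section 4 is in the spirit of Schiffer's variational method [SS]. The first step of §5 is the length–area argument, as in [I] and [FB].

## 2. Set-up and classical facts

### Punctures

Call an end of $X$ *capped* by an embedding if the image of its curve bounds a disc in $Y$ on the side away from the core. If $\Gamma\neq1$, these are the ends whose curves are null-homotopic in $Y$. If $\Gamma=1$, they are all the ends except the outer one, if there is one. So the capped ends are the same for all $f\in\mathcal C$. Homotopic embeddings remain homotopic when extended over caps, because maps to $Y$ are classified by $\pi_1$, or by degree if $Y$ is the sphere.

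A conformal embedding extends holomorphically and injectively over each puncture. The puncture goes to a point of $Y$ if it is capped, and to a puncture otherwise. By the maximum principle, the extension depends continuously on the embedding. We may therefore fill in the capped punctures without changing $\mathcal C$. From now on, *every $f\in\mathcal C$ sends punctures to punctures.*

The conditions defining $\mathcal C$ depend only on the restriction to the core and are unchanged by small perturbations. They are thus preserved along paths and under limits of conformal embeddings.

### Collars and smooth embeddings

Choose disjoint puncture-free collars of the boundary circles of $X$, with conformal coordinates $z=x+iy$, where $x$ is periodic and $0\le y<2$. Fix a smooth function $\chi(y)$ equal to $1$ near $0$ and to $0$ for $y\ge1$. For small real $u\in C^1(\partial X)$, let $X^u$ be the surface obtained by replacing the condition $y>0$ with $y>-u(x)$. Define a diffeomorphism $s_u:X\to X^u$, equal to the identity outside the collars, by
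$$s_u(z)=z-iu(x)\chi(y).$$

Consider the smooth orientation-preserving embeddings $\bar X\to\bar Y\setminus\partial Y$ that send the punctures, and no other points, to punctures. Give them the $C^\infty$ topology. For a fixed small constant $\varepsilon>0$, the formula $\iota(f)=f\circ s_{-\varepsilon}$ maps $\mathcal C$ continuously into this space.

**Lemma 1.** *The image of $\iota$ lies in a single path component $\mathcal E$. There is a map $m:M\to\mathcal C$ such that $\iota\circ m:M\to\mathcal E$ is a homotopy equivalence.*

This is standard surface topology, and we prove it in §7. The real task is to show that $\iota:\mathcal C\to\mathcal E$ is a homotopy equivalence.

### Quasiconformal facts

Let $Q(S)$ be the finite-dimensional real vector space of holomorphic quadratic differentials $\varphi$ on $S$ that extend to be real along $\partial S$ and satisfy $\|\varphi\|=\int_S|\varphi|<\infty$. Let $\mathcal G(S)$ be the group of quasiconformal homeomorphisms of $S$ homotopic to the identity. The following facts can be found in [AB], [Ea], [Ga] and [St]. Bordered surfaces are handled by doubling.

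**(A) Normalization.** Call an element of $\mathcal G(S)$ *normalized* if it fixes a chosen finite subset of $\bar S$ pointwise. For the sphere, plane, punctured plane and torus, choose $3,2,1,1$ points of $S$ respectively. For the disc, punctured disc and annulus, choose $3,1,1$ points of $\partial S$. Otherwise choose the empty set. Each element of $\mathcal G(S)$ is normalized by post-composition with a unique conformal element. The normalized $K$-quasiconformal elements form a compact set for uniform convergence.

**(B) A chart on reduced Teichmüller space.** On a small $L^\infty$ ball of Beltrami coefficients on $S$ there is a smooth map $\tau$ to $Q(S)^*$ with
$$\tau(\mu)=L\mu+O(\|\mu\|_\infty^2),\qquad (L\mu)(\varphi)=\operatorname{Re}\int_S\mu\varphi .$$
We have $\tau(\nu)=\tau(\mu)$ exactly when some normalized $j\in\mathcal G(S)$ is conformal from the structure $\nu$ to the structure $\mu$. This $j$ is unique. Both $\tau$ and $j$ are continuous under almost everywhere convergence of the coefficients within the ball.

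**(C) Horizontal segments.** A horizontal segment of $0\ne\psi\in Q(S)$ minimizes $\int|\operatorname{Re}\sqrt\psi|$ among the paths in $S$ homotopic to it with fixed endpoints.

**(D) The Reich–Strebel inequality.** Let $F\in\mathcal G(S)$ and $0\ne\psi\in Q(S)$. In natural coordinates $x+iy$ for $\psi$,
$$\int_S\frac{|\partial_yF|^2}{\operatorname{Jac}F}\,|\psi|\ \ge\ \int_S|\psi| .$$
The quotient is the usual expression $\bigl|1-\mu_F\psi/|\psi|\bigr|^2/(1-|\mu_F|^2)$.

## 3. Making smooth embeddings conformal

**Proposition 2.** *Suppose that some element of $\mathcal E$ is conformal on $X$. Then there is a continuous map $R:\mathcal E\to\mathcal C$ such that $R(e)=e|_X$ whenever $e$ is conformal on $X$.*

*Proof.* Fix $e\in\mathcal E$ and put $Z=Y\setminus e(\bar X)$. Call a normalized $G\in\mathcal G(Y)$ *admissible* if $G\circ e$ is conformal on $X$. Its *cost* is its maximal dilatation on $Z$, taken to be $1$ if $Z$ is empty.

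Admissible maps exist, by the hypothesis and isotopy extension. Their dilatation on $e(X)$ is bounded by that of $e$. By (A) and lower semicontinuity of dilatation, there is an admissible $G$ of least cost $K$. We show that it is unique. If $K=1$, two minimizers differ by a normalized conformal map, so they are equal. Assume $K>1$.

*The form of a minimizer.* Let $\mu$ be the Beltrami coefficient of $G^{-1}$ on the open set $W=G(Z)$, extended by zero. Put $k=\|\mu\|_\infty=(K-1)/(K+1)$. Let $k'\le k$ be the norm of the functional $L\mu$ when $Q(Y)$ is given the norm $\int_W|\psi|$.

Suppose $k'<k$. By Hahn–Banach there is $\nu\in L^\infty(W)$ with $\|\nu\|_\infty=k'$ and $L\nu=L\mu$. No nonzero element of $Q(Y)$ vanishes on $W$, so the restriction of $\tau$ to $L^\infty(W)$ is a submersion at $0$. Hence there are coefficients
$$\lambda_t=t(\mu-\nu)+O(t^2)\in L^\infty(W)\qquad\text{with }\tau(\lambda_t)=0 .$$
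By (B), $\lambda_t$ is the Beltrami coefficient of a normalized $F_t\in\mathcal G(Y)$, and $F_t\circ G$ is admissible. On $F_t(W)$, the Beltrami coefficient of $(F_t\circ G)^{-1}$ has squared modulus
$$\left|\frac{\mu-\lambda_t}{1-\bar\lambda_t\mu}\right|^2=|\mu|^2-2t(1-|\mu|^2)\operatorname{Re}\bigl(\bar\mu(\mu-\nu)\bigr)+O(t^2).$$
Where $|\mu|\ge(k+k')/2$, the coefficient of $t$ is bounded above by a negative constant. So for small $t>0$ the essential supremum is less than $k^2$, contradicting minimality.

Thus $k'=k$. As $Q(Y)$ is finite-dimensional, this norm is attained at some $\psi\neq0$, which forces
$$\mu=k|\psi|/\psi\quad\text{a.e. on }W. \tag{1}$$

*Uniqueness.* Let $G'$ be another minimizer, and put $F=G'\circ G^{-1}$. Work in natural coordinates for $\psi$. Almost everywhere outside $W$, the map $F$ is conformal, so $|\partial_yF|^2/\operatorname{Jac}F=1$.

On $W$, equation (1) says that $G^{-1}$ has dilatation $K$ and stretches the vertical direction least. With $w=\partial_yG^{-1}$, we get
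$$\frac{|\partial_yF|^2}{\operatorname{Jac}F}=\frac{|dG'(w)|^2}{|w|^2\operatorname{Jac}G'}\cdot\frac{|w|^2}{\operatorname{Jac}G^{-1}}\le K\cdot\frac1K=1 .$$
By (D), equality holds almost everywhere. So $dG'$ has dilatation $K$ and stretches the direction $w$ most, exactly undoing the distortion of $dG^{-1}$. Hence $F$ is conformal. Being normalized, it is the identity.

*Continuity.* Write $G_e$ for the minimizer, and let $e_n\to e$. Choose diffeomorphisms $D_n$ of $\bar Y$ that fix the punctures, tend to the identity in $C^1$, and satisfy $D_n\circ e=e_n$. After normalization, $G_e\circ D_n^{-1}$ is admissible for $e_n$. So the costs of the $G_{e_n}$ have upper limit at most $K$, and these maps lie in a compact set. Any subsequential limit is also a limit of $G_{e_n}\circ D_n$. It is therefore admissible for $e$, with cost at most $K$. By uniqueness, $G_{e_n}\to G_e$.

Put $R(e)=G_e\circ e|_X$. If $e$ is conformal, then $G_e$ is the identity. Since $\mathcal E$ is path-connected, $R$ takes values in $\mathcal C$. ∎

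## 4. Extending across the boundary

Call $f\in\mathcal C$ a *slit map* if there are nonzero $\varphi\in Q(X)$ and $\psi\in Q(Y)$ with
$$f^*\psi=\varphi,\qquad\|\psi\|=\|\varphi\|,\qquad\varphi\ge0\text{ along }\partial X. \tag{2}$$

**Proposition 3.** *Suppose that $\mathcal C$ contains no slit map. Then there is a continuous map $\iota':\mathcal C\to\mathcal E$, homotopic to $\iota$, whose values are conformal on $X$. Moreover, $f\mapsto\iota'(f)|_X$ is homotopic to the identity of $\mathcal C$.*

The idea is to follow $f$ by a flow on $Y$, chosen so that the pulled-back conformal structure on $X$ is that of a strictly larger surface $X^u$.

*Proof.* If $\partial X$ is empty, take $\iota'=\iota$. Assume it is not.

*Two linear maps.* Let $\nu_u$ be the Beltrami coefficient of $s_u$, and put $\sigma(u)=\tau(\nu_u)\in Q(X)^*$. The map $\sigma$ is smooth near $0\in C^1(\partial X)$. By Stokes' theorem, its derivative $B$ at $0$ is
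$$(Bu)(\varphi)=\operatorname{Re}\iint\partial_{\bar z}(-iu\chi)\,\varphi\,dx\,dy=-\frac12\int_{\partial X}u\varphi\,dx .$$
No nonzero $\varphi$ vanishes on $\partial X$, so $B$ is onto. Fix a linear right inverse $P$ of $B$.

Let $\eta$ range over the smooth vector fields on $\bar Y$ that are tangent to $\partial Y$ and vanish at the punctures. For $f\in\mathcal C$ put
$$A_f\eta=L(f^*\bar\partial\eta)\in Q(X)^*.$$
For fixed $\eta$, this is continuous in $f$ by dominated convergence.

*Separation.* We claim that for each $f$ there are $\eta$ and $u$ with
$$A_f\eta=Bu,\qquad u>0. \tag{3}$$
Otherwise the range of $A_f$ is disjoint from the convex cone $\{Bu:u>0\}$. Separating them gives a nonzero $\varphi\in Q(X)$ such that $(A_f\eta)(\varphi)=0$ for all $\eta$ and $(Bu)(\varphi)\le0$ for all $u>0$.

The second condition says that $\varphi\ge0$ along $\partial X$. Let $\psi$ equal $f_*\varphi$ on $f(X)$ and $0$ elsewhere, so that $\|\psi\|=\|\varphi\|$. The first condition says that $\operatorname{Re}\int_Y\psi\,\bar\partial\eta=0$ for all $\eta$. By Weyl's lemma, applied on the double if $\partial Y\ne\emptyset$, the differential $\psi$ agrees almost everywhere with an element of $Q(Y)$. Thus $f$ is a slit map, a contradiction.

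If $(\eta,u)$ solves (3) at $f$, then $(\eta,\,u+P(A_g\eta-A_f\eta))$ solves it at every $g$ near $f$. Condition (3) is convex. A partition of unity on the metrizable space $\mathcal C$ therefore gives solutions $(\eta_f,u_f)$ that depend continuously on $f$ and locally lie in a finite-dimensional space.

*The deformation.* Let $\Phi_{f,t}$ be the flow of $\eta_f$, and let $\mu_{f,t}$ be the Beltrami coefficient of $\Phi_{f,t}\circ f$. It is pointwise continuous in $(f,t)$. Pullback by $f$ does not increase sup norms, so $\mu_{f,t}=t\,f^*\bar\partial\eta_f+O(t^2)$ in $L^\infty$. Hence
$$\tau(\mu_{f,t})=tBu_f+O(t^2).$$
Here and below, the errors are locally uniform in $f$.

By the implicit function theorem, the equation $\sigma(u+Pc)=a$ has a smooth solution
$$c(u,a)=a-Bu+O(\|u\|^2+\|a\|^2)$$
near $(0,0)$. Put
$$u_{f,t}=tu_f+Pc\bigl(tu_f,\tau(\mu_{f,t})\bigr)=tu_f+O(t^2).$$
Choose a continuous function $T:\mathcal C\to(0,\infty)$ so small that $u_{f,t}$ is defined and positive for $0<t\le T(f)$.

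Since $\sigma(u_{f,t})=\tau(\mu_{f,t})$, fact (B) gives a normalized $j_{f,t}\in\mathcal G(X)$ that is conformal from $\nu_{u_{f,t}}$ to $\mu_{f,t}$. Then
$$f_t=\Phi_{f,t}\circ f\circ j_{f,t}\circ s_{u_{f,t}}^{-1}:\ X^{u_{f,t}}\longrightarrow Y$$
is a conformal embedding, and $f_0=f$. By (B), it depends continuously on $(f,t)$ for locally uniform convergence.

For $t>0$ its domain is a neighbourhood of $X\cup\partial X$. By Cauchy's estimates, $\iota'(f)=f_{T(f)}|_{\bar X}$ is continuous in the $C^\infty$ topology. The maps $f_{rT(f)}|_X$, for $0\le r\le1$, give the required homotopy in $\mathcal C$. Finally, $\iota'$ is homotopic to $f\mapsto\iota'(f)\circ s_{-\varepsilon}=\iota(\iota'(f)|_X)$, and hence to $\iota$. ∎

## 5. The slit case

**Proposition 4.** *If $\mathcal C$ contains a slit map, then $\mathcal C$ is homeomorphic to a point, an arc, a circle or a torus, and $\iota$ is injective on homotopy groups.*

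*Proof.* Let $f,\varphi,\psi$ satisfy (2). We use the flat metrics $|\varphi|$ and $|\psi|$. Let $\Sigma_X\subset\bar X$ consist of $\partial X$, the punctures and the zeros of $\varphi$. Define $\Sigma_Y\subset\bar Y$ likewise.

**Step 1: every $g\in\mathcal C$ satisfies $g^*\psi=\varphi$.**

Put $w=\sqrt{g^*\psi/\varphi}$, defined up to sign. Let $b(x)$ be the length of the track of $x$ under a smooth homotopy from $f$ to $g$. If $\alpha$ is a horizontal segment of length $\ell$ from $x$ to $x'$, then (C), applied to $f\circ\alpha$, gives
$$\int_\alpha|\operatorname{Re}w|\ \ge\ \ell-b(x)-b(x').$$
The left side is non-negative, so we may replace $b$ by $\min(b,\ell)$.

Since $\partial X$ is horizontal, the flow on unit horizontal vectors is defined for all time outside finitely many trajectories. It preserves area. Integrating over the initial vector of $\alpha$ and dividing by $\ell$ gives
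$$\int_X|\operatorname{Re}w|\,|\varphi|\ \ge\ \|\varphi\|-2\int_X\min(b/\ell,1)\,|\varphi|.$$
The last integral tends to $0$ as $\ell\to\infty$. Also $\int_X|w|^2|\varphi|\le\|\psi\|=\|\varphi\|$, because $g$ is injective. Therefore
$$\int_X\Bigl((|\operatorname{Re}w|-1)^2+(\operatorname{Im}w)^2\Bigr)|\varphi|\le0,$$
so $w^2=1$.

**Step 2: $\mathcal C$ is compact and connected.**

Fix a unit horizontal vector $v$ at a point $x_0\notin\Sigma_X$ outside the collars. Put $J(g)=dg(v)\in TY\setminus0$. By Step 1 and the identity theorem, $J$ is injective on $\mathcal C$. Each $g\in\mathcal C$ embeds a fixed flat disc about $x_0$ as a flat disc of the same radius. So $g(x_0)$ stays a definite distance from $\Sigma_Y$, and $J(\mathcal C)$ is relatively compact.

For large $n$ let $X_n=X^{-1/n}$. Since $Q(Y)\neq0$, the universal cover of $Y$ is a plane domain. Koebe's distortion theorem and Hurwitz's theorem, applied to local lifts, give the following.

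> $(*)$ If $g_n:X_n\to Y$ are conformal embeddings and the vectors $J(g_n)$ stay in a compact subset of $TY\setminus0$, then a subsequence converges locally uniformly to a conformal embedding of $X$.

In particular, $\mathcal C$ is compact. Suppose it is the disjoint union of non-empty compact sets $\mathcal C_0$ and $\mathcal C_1$. Choose a relatively compact open set $O\subset TY\setminus0$ with $J(\mathcal C_0)\subset O$ and $J(\mathcal C_1)\cap\bar O=\emptyset$.

Pick an element of each $\mathcal C_i$. By Lemma 1, their restrictions to $\bar X_n$ are smoothly isotopic. Proposition 2, applied to $X_n$, turns this isotopy into a path of conformal embeddings of $X_n$ with the same endpoints. Some $g_n$ on the path has $J(g_n)\in\partial O$. By $(*)$ we obtain $g\in\mathcal C$ with $J(g)\in\partial O$, a contradiction.

If $Y$ is a torus, Step 1 gives $g=\pm f+c$ for every $g\in\mathcal C$. By connectedness, $\mathcal C$ consists of the translates of $f$, and evaluation at $x_0$ is a homeomorphism $\mathcal C\to Y$. Evaluation factors through $\iota$, so this case is done. Assume now that $Y$ is not a torus. Then $\Sigma_Y$ contains a point $p$.

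**Step 3: if $g_n\to g$ in $\mathcal C$, then for large $n$ the difference $g_n(x_0)-g(x_0)$ is real in a natural coordinate for $\psi$.**

It suffices to prove this along a subsequence of any given sequence. By Step 1, the maps $g_n$ and $g$ extend to $1$-Lipschitz maps $\bar X\to\bar Y$, so the convergence is uniform. The extensions are onto, since their images are compact and have full area.

Choose $q_n$ with $g_n(q_n)=p$. Then $q_n\in\Sigma_X$. Passing to a subsequence, we have $q_n\to q\in\Sigma_X$ and $g(q)=p$. On small disc or half-disc neighbourhoods $U$ of $q$ and $V$ of $p$, the functions
$$H_X(x)=\Bigl|\operatorname{Im}\int_q^x\sqrt\varphi\Bigr|,\qquad H_Y(y)=\Bigl|\operatorname{Im}\int_p^y\sqrt\psi\Bigr|$$
are well defined. Shrink $U$ so that $g$, and $g_n$ for large $n$, map it into $V$.

For large $n$, either $q_n=q$ or both points lie on the horizontal arc $U\cap\partial X$. So $H_X(q_n)=0$. Integrating from $q_n$ and from $q$, and using Step 1, we find
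$$H_Y\circ g_n=H_X=H_Y\circ g\quad\text{on }U.$$
Choose $x_1\in U\setminus\Sigma_X$ with $H_X(x_1)>0$. Near $g(x_1)$, the function $H_Y$ is the imaginary part of a natural coordinate. So $g_n-g$ is real at $x_1$ for large $n$.

Join $x_1$ to $x_0$ by a path in $X\setminus\Sigma_X$. Along this path $g_n$ is eventually $C^1$-close to $g$, and both maps pull $\psi$ back to $\varphi$. Hence $g_n-g$ is locally constant in natural coordinates, and so it is real at $x_0$.

**Conclusion.** Regard the unit horizontal vectors of $\psi$ as a one-dimensional manifold, namely the disjoint union of the orbits of the horizontal flow. By Step 3, $J$ is a continuous injection of the compact connected space $\mathcal C$ into this manifold. So $\mathcal C$ is a point, an arc or a periodic orbit. A closed horizontal trajectory has infinite order in $\pi_1Y$, by (C). In every case, evaluation at $x_0$ is injective on homotopy groups, and therefore so is $\iota$. ∎

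## 6. Proof of the theorem

By Lemma 1, $\mathcal E\simeq M$, and $\iota:\mathcal C\to\mathcal E$ has a right homotopy inverse.

Suppose that $\mathcal C$ contains no slit map. Proposition 3 supplies conformal elements of $\mathcal E$, so Proposition 2 applies. We get
$$R\circ\iota\ \simeq\ R\circ\iota'\ =\ \bigl(f\mapsto\iota'(f)|_X\bigr)\ \simeq\ \mathrm{id}_{\mathcal C}.$$
Thus $\iota$ also has a left homotopy inverse, and is a homotopy equivalence.

Suppose that $\mathcal C$ contains a slit map. By Proposition 4, $\mathcal C$ is a connected CW complex and $\iota$ is injective on homotopy groups. It is also surjective on them, since it has a right homotopy inverse. By Whitehead's theorem it is a homotopy equivalence.

In both cases $\mathcal C\simeq M$. ∎

## 7. The topological lemma

We use three classical facts about smooth maps.

- **(T1)** Restriction maps between spaces of smooth embeddings or diffeomorphisms are fibrations, and these spaces have the homotopy type of CW complexes [P1, P2].
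- **(T2)** Consider a compact connected oriented surface with non-empty boundary and finitely many punctures. The group of diffeomorphisms fixing the boundary and the punctures pointwise has contractible components [Sm, ES, Gr]. (The punctured case follows from the unpunctured one because configuration spaces of such a surface are aspherical.)
- **(T3)** Homotopic essential simple closed curves are isotopic, and so are homotopic orientation-preserving diffeomorphisms. A diffeomorphism as in (T2) lies in the identity component if it preserves the homotopy class of every path with endpoints on the boundary [Ep], [FM, Chapters 1–2].

*Proof of Lemma 1.*

**One component.** Glue a disc to each capped boundary circle of $\bar X$, obtaining $X'$. Extend two given embeddings $\iota(f)$ and $\iota(g)$ over these discs. The extensions are homotopic. They are $\pi_1$-injective, since no complementary component is a disc.

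If $X'$ has no boundary, or is a disc, an annulus or a once-punctured disc, they are isotopic by (T3) and uniqueness of tubular neighbourhoods. Otherwise $Y$ is hyperbolic. Straightening the boundary curves isotopes both images onto the same subsurface, a slightly trimmed copy of the convex core of $\Gamma$. The embeddings then differ by a diffeomorphism of $X'$ that acts on $\Gamma$ as conjugation by an element of $\pi_1Y$ normalizing $\Gamma$. This element preserves the convex hull of the limit set of $\Gamma$, so it lies in $\Gamma$. Hence the diffeomorphism is homotopic to the identity, and (T3) applies.

**Evaluation is injective on homotopy groups.** Fix a nonzero tangent vector $v$ at a point $x_0\in X$ outside the collars. Let $\operatorname{ev}:\mathcal E\to T^1Y$ record the direction of $de(v)$. Identify $\bar X$ with its image under a base embedding, and let $D$ be a small closed disc about $x_0$.

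The orientation-preserving embeddings $D\to Y$ form a space homotopy equivalent to $T^1Y$. By (T1), it suffices to show that the space $\mathcal E_D$ of embeddings fixing $D$ has $\pi_k=0$ for $k\ge1$. There is a fibration
$$\operatorname{Diff}(\bar Y\text{ rel }\bar X)\to\operatorname{Diff}(\bar Y\text{ rel }D)\to\mathcal E_D,$$
where all diffeomorphisms also fix $\partial Y$ and the punctures. By (T2), we need only show that the first map is injective on $\pi_0$.

Let $F$ fix $\bar X$ and be isotopic to the identity relative to $D\cup\partial Y$. Then $F$ preserves the homotopy class, in the complement of $D$ and the punctures, of every path with endpoints on $\partial X\cup\partial Y$. Indeed, endpoints on $\partial X$ can be joined to $\partial D$ within $\bar X$. Each component of $Y\setminus\bar X$ is $\pi_1$-injective in $Y\setminus D$, because its complement there is connected and is not a disc. By (T3), $F$ is isotopic to the identity on each component, relative to its boundary. This proves the claim.

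**The case $\Gamma=1$.** It suffices to find $m:T^1Y\to\mathcal C$ with $\operatorname{ev}\circ\iota\circ m=\mathrm{id}$. Then $\operatorname{ev}$ is bijective on homotopy groups, and so is $\iota\circ m$.

If $Y$ is the sphere or the plane, compose $h$ with its orientation-preserving isometries. Otherwise the union $N$ of $h(X)$ and its caps is conformally a disc. Give $Y$ a complete conformal metric of constant curvature. For $\xi\in T^1_yY$, map $N$ conformally onto the round disc about $y$ of radius $\min(1,\operatorname{inj}(y))$, sending the direction of $dh(v)$ to $\xi$. Let $m(\xi)$ be $h$ followed by this map.

**The case $\Gamma\ne1$.** Now $T^1Y$ is aspherical, and hence so is $\mathcal E$. The track of $x_0$ defines a homomorphism from $\pi_1\mathcal E$ to the centralizer of $\Gamma$ in $\pi_1Y$. We check that it is injective.

Let $\hat X$ be the cover of $X$ associated with $\ker h_*$. A loop $e_t$ with null-homotopic track lifts to a loop of $\Gamma$-equivariant embeddings $\hat e_t:\hat X\to\tilde Y\subset\mathbb C$. The winding number of $t\mapsto\hat e_t(a)-\hat e_t(b)$ is the same for all $a\neq b$, since such pairs form a connected space. It is zero when $b=\gamma a$ with $1\ne\gamma\in\Gamma$, because $y-\gamma y$ never vanishes on the simply connected domain $\tilde Y$. Letting $b\to a$ shows that $\operatorname{ev}(e_t)$ is null-homotopic. Hence so is $e_t$.

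It remains to find $m$ that takes $\pi_1M$ isomorphically onto the centralizer.

- If $\Gamma$ is non-abelian, the centralizer is trivial. Take the point $h$.
- If $Y$ is a torus, the centralizer is $\pi_1Y$. Take the translates of $h$.
- Otherwise the union $N$ of $h(X)$ and its caps is an annulus. Its core curve is simple and essential, so it generates its own centralizer. Compose $h$ with the circle of conformal rotations of $N$.

In each case $\iota\circ m$ is bijective on homotopy groups. By (T1) and Whitehead's theorem, it is a homotopy equivalence. ∎
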